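\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{sp}

\begin{document}
\title[A covering estimate and applications]{A covering estimate for microstates and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc{N}\subset\mc{M}$ be $\mathrm{II}_1$-factors of finite index, let $\mc{A}\subset\mc{N}$ be abelian, and let $\mc{P}\subset\mc{N}$ be generated by the relative commutants of two commuting hyperfinite subfactors of $\mc{P}$. M. Stefan showed that if ${}_{\mc{P}}L^2(\mc{N})_{\mc{A}}$ is $\mc{M}$-weakly contained in a correspondence generated by $v$ vectors, then every finite generating set of $\mc{M}$ has modified free entropy dimension at most $2r+2v+4$, where $r$ is the integer part of the index. We give a short proof, which applies one elementary covering estimate three times and improves the bound to $1$. The consequences for free group subfactors follow without the compression formula.
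\end{abstract}
\maketitle

\section{Introduction}

The modified free entropy dimension $\delta_0$ of D. Voiculescu (\cite{V2}, \cite{V3}) measures the size of the sets of matrices that approximate a self-adjoint tuple in moments. An upper bound on $\delta_0$, valid for all generators of a factor with a given decomposition, can show that the free group factors have no such decomposition. Cartan subalgebras were excluded in this way by Voiculescu (\cite{V3}), simple maximal abelian subalgebras and tensor decompositions by L. Ge (\cite{G1}, \cite{G2}), and abelian subalgebras of finite multiplicity by K. Dykema (\cite{D2}). L. Ge and S. Popa (\cite{GP}) treated factors spanned by finitely many vectors over two hyperfinite subalgebras.

M. Stefan (\cite{S}, Theorem 4.1) obtained the bound $2r+2v+4$ in the situation described in the abstract. His proof approximates the generators by polynomials in a Pimsner--Popa basis, several families of projections and $2v$ further variables. It then estimates the volume of the microstates of all these elements at once, using nets in unitary groups and Grassmann manifolds.

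Many arguments of this kind were later shortened by the free orbit dimension of D. Hadwin and J. Shen (\cite{HS}), the strong $1$-boundedness of K. Jung (\cite{J2}) and the $1$-bounded entropy of B. Hayes (\cite{H}). The closest work to ours is \cite{HS}. Its invariance theorem and its results on approximate intertwiners and joins apply to algebras such as $\mc{P}$. Factors spanned by $v$ vectors over two such algebras are treated there by a separate estimate, with a bound that grows with $v$. To recover Stefan's theorem along these lines one must still pass from $\mc{N}$ to $\mc{M}$; for finite index inequalities see \cite{J3}.

We prove that Stefan's hypotheses imply $\delta_0\leq 1$ (Theorem \ref{t1}), a bound we have not found in the literature. The proof uses none of the entropy estimates just mentioned. We fix the microstates of a hyperfinite subalgebra and consider the algebra $\mc{S}$ of elements for which only subexponentially many choices remain. Lemma \ref{l2} says that an element close to an $\mc{S}$-bimodule generated by vectors of small support has few microstates. This one estimate gives in turn
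$$\mc{P}\subset\mc{S},\qquad \mc{N}\subset\mc{S},\qquad \mc{M}=\mc{S}.$$
The main point is the middle step. Since $\mc{A}$ is abelian, the $v$ vectors can be cut down by a projection of $\mc{A}$ of trace $1/k$, which replaces $v$ by $v/k$. The unitary $u$ that moves the right-hand coefficients into $\mc{S}$ needs no separate count, because the same estimate applies to both factors of $x=(xu)u^*$. As there is no constant left to keep track of, the crudest nets suffice.

Several ideas are borrowed. Fixing the microstates of a subalgebra comes from \cite{J2} and \cite{H}, and counting embeddings into matrix ultraproducts from \cite{Sh}. The algebra $\mc{S}$ is a version of the Pinsker algebra of \cite{HJNS}. Trapping microstates near linear subspaces goes back to \cite{V3}, \cite{G1} and \cite{D2}, and Lemma \ref{l4} i) is known in substance (\cite{V3}, \cite{HS}, \cite{J2}). Cutting by a projection of $\mc{A}$ occurs in \cite{D2} and \cite{S}. There it is applied after the entropy estimate, together with the compression formula for free group factors. Here it is part of the estimate and works in any factor.

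\section{Notations}

Subalgebras are unital von Neumann subalgebras, and embeddings are unital trace-preserving $*$-homomorphisms. As in \cite{S}, a hyperfinite subfactor is understood to be of type $\mathrm{II}_1$. Throughout, $(\mc{M},\tau)$ is a $\mathrm{II}_1$-factor with separable predual. Distances and closed spans refer to the norm $\|x\|_2=\tau(x^*x)^{1/2}$, and $\mc{M}_c(\mb{C})$ carries the normalized trace. On tuples we use the maximum of the $2$-norms of the entries.

A \emph{matrix ultraproduct} is a tracial ultraproduct $\mc{W}=\prod_{\mathfrak u}\mc{M}_{c_n}(\mb{C})$, where $c_n\to\infty$ and $\mathfrak u$ is a free ultrafilter on $\mb{N}$. Every element of $\mc{W}$ has a representing sequence of no larger operator norm. Unitaries are represented by unitaries, and a projection of trace $t$ is represented by projections of rank $\lfloor tc_n\rfloor$. We need four more standard facts.

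\begin{enumerate}
\item[(F1)] A finite-dimensional tracial algebra embeds into every $\mathrm{II}_1$-factor, and any two such embeddings are unitarily conjugate.
\item[(F2)] Any two embeddings of a separable hyperfinite tracial algebra into $\mc{W}$ are unitarily conjugate. This follows from (F1) by a diagonal argument; see also \cite{HS}, Proposition 1.
\item[(F3)] A ball of radius $t$ in a real normed space of dimension $d$ has an $\epsilon$-net of at most $(1+2t/\epsilon)^d$ points.
\item[(F4)] If $\mc{N}\subset\mc{M}$ has finite index and $q\in\mc{M}$ is a projection, then the left $\mc{N}$-module $L^2(\mc{M})q$ has dimension $\tau(q)[\mc{M}:\mc{N}]$. A module of dimension at most $1$ embeds into $L^2(\mc{N})$ and hence is cyclic (see \cite{Jo}).
\end{enumerate}

\subsection{Correspondences}

Let $\mc{P},\mc{A}\subset\mc{M}$. A subcorrespondence of ${}_{\mc{P}}L^2(\mc{M})_{\mc{A}}$ is a closed subspace $H$ with $\mc{P}H\mc{A}\subset H$. It is generated by $\xi_1,\ldots,\xi_v$ if $H=\overline{\spn}\sum_l\mc{P}\xi_l\mc{A}$. Written out, the definition in \cite{S} says that a subcorrespondence $K$ is \emph{$\mc{M}$-weakly contained} in $H$ if, given $\epsilon>0$ and finitely many $b\in\mc{P}$, $a\in\mc{A}$, $\xi\in H$, there is a unitary $w\in\mc{M}$ such that
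$$K=wHw^*\qquad\text{and}\qquad\|bw\xi w^*a-wb\xi aw^*\|_2<\epsilon$$
for all the given $b,a,\xi$. We shall use only the equality $K=wHw^*$.

\subsection{Free entropy}

Let $x=(x_1,\ldots,x_m)$ be a self-adjoint tuple. The set $\Gamma_L(x;a,c,\gamma)$ of microstates consists of the $m$-tuples of self-adjoint $c\times c$ matrices of norm at most $L$ whose moments of degree at most $a$ are within $\gamma$ of those of $x$. For a second tuple $y$, the set $\Gamma_L(x:y;a,c,\gamma)$ is the projection of $\Gamma_L(x,y;a,c,\gamma)$ onto the first $m$ coordinates. Following \cite{V3}, put
\begin{align*}
\chi(x:y)&=\sup_L\inf_{a,\gamma}\limsup_{c\to\infty}\Big(\frac{1}{c^2}\log\operatorname{vol}\Gamma_L(x:y;a,c,\gamma)+\frac m2\log c\Big),\\
\delta_0(x)&=m+\limsup_{\omega\to0}\frac{\chi(x+\omega s:s)}{|\log\omega|}.
\end{align*}
Here volume refers to the euclidean norm $\sqrt c\,\|\cdot\|_2$ on each entry, and $s$ is a semicircular system free from $x$, with $\|s_i\|_2=\frac12$.

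We have $\delta_0(x)\leq1$ as soon as there is a constant $C$ with the following property:
\begin{equation}\label{cov}
\begin{minipage}{0.85\textwidth}
for all $L>0$ and $0<\omega<1$ there is $n$ such that, for all $c\geq n$, the set $\Gamma_L(x;n,c,1/n)$ is covered by at most $(C/\omega)^{c^2}$ balls of radius $\omega$.
\end{minipage}
\end{equation}
This is the easy half of Jung's covering formula (\cite{J1}). Indeed, for large $a$ and small $\gamma$, every point of $\Gamma_L(x+\omega s:s;a,c,\gamma)$ lies within $\omega$ of $\Gamma_{2L}(x;n,c,1/n)$. So the former set is covered by $(C/\omega)^{c^2}$ balls of radius $2\omega$, each of volume at most $(8\pi e\omega^2/c)^{mc^2/2}$. Thus $\chi(x+\omega s:s)\leq(m-1)\log\omega+O(1)$.

\section{Estimate of covering numbers}

Fix a matrix ultraproduct $\mc{W}$ and a nonempty set $\Pi$ of embeddings $\mc{M}\to\mc{W}$. An \emph{$\epsilon$-cover} of $x\in\mc{M}$ is a sequence of nonempty sets $F_n\subset\mc{M}_{c_n}(\mb{C})$ such that $|F_n|\leq\exp(\epsilon c_n^2)$ for all $n$ and
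$$\lim_{n\to\mathfrak u}\dist(X_n,F_n)\leq\epsilon\quad\text{whenever $\rho\in\Pi$ and $(X_n)_n$ represents $\rho(x)$.}$$
The limit does not depend on the choice of representative. Define
$$\nu(x)=\inf\{\epsilon>0: x\text{ has an $\epsilon$-cover}\},\qquad\mc{S}=\{x\in\mc{M}:\nu(x)=0\}.$$

At the cost of doubling $\epsilon$, we may take $F_n$ to consist of matrices of norm at most $\|x\|$. If $x$ is a projection, we may take it to consist of projections of rank $\lfloor\tau(x)c_n\rfloor$. To see this, choose the $X_n$ of this kind and move each point of $F_n$ to a nearest matrix of this kind. We call such covers \emph{adapted}.

\begin{lema}\label{l1}
The set $\mc{S}$ is a von Neumann subalgebra of $\mc{M}$, and it contains every element on which all $\rho\in\Pi$ agree. For contractions $x,y\in\mc{M}$ one has $\nu(xy^*)\leq2\nu(x)+2\nu(y)$.
\end{lema}

\begin{proof}
Singleton covers show that $\nu(x)\leq\|x\|_2$, and that $\nu(x)=0$ if $\rho(x)$ does not depend on $\rho$. Adjoints, multiples and sums of covers give
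$$\nu(x^*)=\nu(x),\quad\nu(\lambda x)\leq\max(1,|\lambda|)\,\nu(x),\quad\nu(x+y)\leq\nu(x)+\nu(y).$$
Products of adapted covers give the inequality in the statement. Hence $\mc{S}$ is a unital $*$-subalgebra which is $\|\cdot\|_2$-closed in $\mc{M}$, and therefore strongly closed.
\end{proof}

The next lemma is the estimate on which the paper rests.

\begin{lema}\label{l2}
Let $p_l,q_l\in\mc{S}$ be nonzero projections and let $\xi_l\in L^2(\mc{M})$, for $1\leq l\leq v$. Put $\sigma=\sum_l\tau(p_l)\tau(q_l)$. Then every contraction $x\in\mc{M}$ satisfies
$$\nu(x)\leq2\sqrt\sigma+\dist\Big(x,\ \spn\sum_l\mc{S}p_l\xi_lq_l\mc{S}\Big).$$
\end{lema}

\begin{proof}
Let $t$ be larger than the distance on the right. Choose finitely many $a_{lj},b_{lj}\in\mc{S}$, and then $z_l\in\mc{M}$ close to $\xi_l$, so that
\begin{equation}\label{app}
\Big\|x-\sum_{l,j}a_{lj}p_lz_lq_lb_{lj}\Big\|_2<t.
\end{equation}
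Given $\eta>0$, take adapted $\eta$-covers of all the $a_{lj},b_{lj},p_l,q_l$. Each selection of matrices $A_{lj},B_{lj},P_l,Q_l$ from the $n$-th terms of these covers determines a linear subspace
$$\Big\{\sum_{l,j}A_{lj}P_lZ_lQ_lB_{lj}\ :\ Z_1,\ldots,Z_v\in\mc{M}_{c_n}(\mb{C})\Big\}.$$
Its real dimension is at most $2\sum_l\operatorname{rank}P_l\operatorname{rank}Q_l\leq2\sigma c_n^2$. Let $V_n$ be the union of these subspaces.

There is a constant $D$, depending only on the sum in (\ref{app}), with two properties. First, there are at most $\exp(D\eta c_n^2)$ selections. Second, if $\rho\in\Pi$ and the contractions $X_n$ represent $\rho(x)$, then
$$\lim_{n\to\mathfrak u}\dist(X_n,V_n)\leq t+D\eta.$$
For the latter, apply $\rho$ to (\ref{app}), let the $Z_l$ run through bounded representatives of $\rho(z_l)$, and replace the other factors one at a time by nearest points of their covers.

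The orthogonal projection of $X_n$ onto any subspace lies in the $\|\cdot\|_2$-unit ball of that subspace. Put $\epsilon=2\sqrt\sigma$. By (F3), each of our unit balls has an $\epsilon$-net of cardinality at most
$$(1+2/\epsilon)^{2\sigma c_n^2}\leq\exp(4\sigma c_n^2/\epsilon)=\exp(\epsilon c_n^2).$$
The unions of these nets form an $(\epsilon+t+D\eta)$-cover of $x$. Let $\eta\to0$, and then let $t$ decrease to the distance.
\end{proof}

Say that a subalgebra $\mc{R}$ \emph{controls} $\mc{M}$ if, for every choice of $\mc{W}$ and $\Pi$, the inclusion $\mc{R}\subset\mc{S}$ implies $\mc{S}=\mc{M}$.

\begin{lema}\label{l3}
Suppose that a hyperfinite subalgebra $\mc{R}$ controls $\mc{M}$. Then $\delta_0(x)\leq1$ for every self-adjoint tuple $x=(x_1,\ldots,x_m)$ generating $\mc{M}$. Instead of generation, it is enough that every embedding of $\{x_1,\ldots,x_m\}''$ into a matrix ultraproduct extends to $\mc{M}$.
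\end{lema}

\begin{proof}
Put $\kappa=1+\max_i\|x_i\|$ and $C=e^m(1+16\pi\kappa)$, and suppose that (\ref{cov}) fails. Then there are $L$, $\omega$ and $c_n\geq n$ such that, for every $n$, the set $\Gamma_n=\Gamma_L(x;n,c_n,1/n)$ cannot be covered by $(C/\omega)^{c_n^2}$ balls of radius $\omega$. Let $\mc{W}=\prod_{\mathfrak u}\mc{M}_{c_n}(\mb{C})$. Any sequence of tuples $X_n\in\Gamma_n$ converges to $x$ in moments, so it represents the image of $x$ under an embedding $\mc{M}\to\mc{W}$. Fix one such embedding, and let $\Pi$ consist of all embeddings that agree with it on $\mc{R}$. Then $\mc{R}\subset\mc{S}$, so $\mc{S}=\mc{M}$ and each $x_i$ has an $\frac\omega2$-cover $(F^i_n)_n$.

Every unitary matrix is $e^{iH}$ with $H=H^*$ and $\|H\|\leq\pi$, and $\|e^{iH}-e^{iH'}\|\leq\|H-H'\|$. By (F3), the unitary group of $\mc{M}_{c_n}(\mb{C})$ therefore has an $\frac{\omega}{8\kappa}$-net $T_n$ in operator norm with $|T_n|\leq(1+16\pi\kappa/\omega)^{c_n^2}$. The set
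$$G_n=\{(UY_iU^*)_{1\leq i\leq m}:U\in T_n,\ Y_i\in F^i_n\}$$
has at most $(C/\omega)^{c_n^2}$ points, so we can choose $X_n\in\Gamma_n$ with $\dist(X_n,G_n)\geq\omega$. By (F2), the sequence $(X_n)_n$ represents $(u\rho(x_i)u^*)_i$ for some $\rho\in\Pi$ and some unitary $u\in\mc{W}$. Approximating a unitary representative of $u$ by points of $T_n$, we get
$$\lim_{n\to\mathfrak u}\dist(X_n,G_n)\leq\frac\omega2+2\kappa\cdot\frac{\omega}{8\kappa}<\omega,$$
a contradiction.
\end{proof}

\section{Applications}

Lemmas \ref{l4} and \ref{l5} contain the three uses of Lemma \ref{l2}; they hold for any $\mc{W}$ and $\Pi$. Stefan's theorem, with the improved bound, is Theorem \ref{t1}, and the consequences for free group subfactors are collected in Theorem \ref{t2}. Matrix units $(e_{gh})_{1\leq g,h\leq k}$ are always assumed to satisfy $\sum_ge_{gg}=1$, so that
\begin{equation}\label{col}
y=\sum_{g=1}^k(ye_{g1})e_{1g}\qquad\text{for all }y\in\mc{M}.
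\end{equation}

\begin{lema}\label{l4}
i) If $\mc{D}\subset\mc{S}$ is a diffuse subalgebra, then $\mc{S}$ contains every unitary of $\mc{M}$ that normalizes $\mc{D}$. In particular $\mc{D}'\cap\mc{M}\subset\mc{S}$.

ii) If $\mc{S}$ contains a subfactor $\mc{N}$ of finite index in $\mc{M}$, then $\mc{S}=\mc{M}$.
\end{lema}

\begin{proof}
i) Let $u$ normalize $\mc{D}$. Take projections $p_1,\ldots,p_k\in\mc{D}$ of trace $1/k$ with sum $1$, and put $q_l=u^*p_lu\in\mc{D}$. Then $u=\sum_lp_luq_l$, and Lemma \ref{l2} gives $\nu(u)\leq2/\sqrt k$. Let $k\to\infty$.

ii) Take $k\geq[\mc{M}:\mc{N}]$ and $k\times k$ matrix units in $\mc{N}$, and put $q=e_{11}$. By (F4), $L^2(\mc{M})q=\overline{\mc{N}\xi}$ for some $\xi=\xi q$. By (\ref{col}), every contraction $x\in\mc{M}$ lies in $\overline{\spn}\,\mc{N}\xi q\mc{N}$. Lemma \ref{l2} again gives $\nu(x)\leq2/\sqrt k$.
\end{proof}

\begin{lema}\label{l5}
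Let $\mc{N}\subset\mc{M}$ be a subfactor, and let $\mc{P},\mc{A}\subset\mc{N}$ be subalgebras such that $\mc{A}$ is abelian and $\mc{P}$ contains a $\mathrm{II}_1$-subfactor $\mc{R}$. Suppose that $L^2(\mc{N})=\overline{\spn}\sum_{l=1}^v\mc{P}\xi_l\mc{A}$. If $\mc{P}\subset\mc{S}$, then $\mc{N}\subset\mc{S}$.
\end{lema}

\begin{proof}
We may enlarge $\mc{A}$ to a maximal abelian subalgebra of $\mc{N}$, so that it is diffuse. Fix a contraction $x\in\mc{N}$, an integer $k\geq1$ and $\epsilon>0$. Choose $k\times k$ matrix units in $\mc{N}$ with $p=e_{11}\in\mc{A}$.

Approximate each of the $2k$ elements $ye_{g1}$, where $y\in\{1,x\}$, to within $\epsilon/k$ by a finite sum of vectors $b\xi_la$ with $b\in\mc{P}$ and $a\in\mc{A}$. By the spectral theorem, we may take all the $a$'s in one finite-dimensional subalgebra $\mc{A}_0\subset\mc{A}$ containing $p$. Then
$$\mc{B}=\sum_{g,h}e_{g1}\mc{A}_0e_{1h}\simeq\mc{M}_k(\mb{C})\otimes\mc{A}_0p$$
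is a finite-dimensional subalgebra of $\mc{N}$. Since $a$ commutes with $p$, we have $ae_{1g}=pae_{1g}\in p\mc{B}$. Hence (\ref{col}) gives
$$\dist\Big(y,\ \spn\sum_l\mc{P}\xi_lp\mc{B}\Big)\leq\epsilon\qquad\text{for }y\in\{1,x\}.$$

By (F1) there is a unitary $u\in\mc{N}$ with $u^*\mc{B}u\subset\mc{R}\subset\mc{S}$. The projection $q=u^*pu$ belongs to $\mc{S}$ and has trace $1/k$, and
$$\mc{P}\xi_lp\mc{B}u=\mc{P}(\xi_lu)q(u^*\mc{B}u)\subset\mc{S}(\xi_lu)q\mc{S}.$$
By Lemma \ref{l2}, both $\nu(u)$ and $\nu(xu)$ are at most $2\sqrt{v/k}+\epsilon$. Since $x=(xu)u^*$, Lemma \ref{l1} yields
$$\nu(x)\leq8\sqrt{v/k}+4\epsilon.$$
As $k$ and $\epsilon$ were arbitrary, $x\in\mc{S}$.
\end{proof}

\begin{teo}\label{t1}
Let $x_1,\ldots,x_m$ be self-adjoint generators of a $\mathrm{II}_1$-factor $\mc{M}$, and let $\mc{N}\subset\mc{M}$ be a subfactor of finite index. Let $\mc{A},\mc{P}\subset\mc{N}$ be subalgebras such that $\mc{A}$ is abelian and
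$$\mc{P}=(\mc{R}_1'\cap\mc{P})\vee(\mc{R}_2'\cap\mc{P})$$
for two commuting hyperfinite subfactors $\mc{R}_1,\mc{R}_2\subset\mc{P}$. If ${}_{\mc{P}}L^2(\mc{N})_{\mc{A}}$ is $\mc{M}$-weakly contained in a subcorrespondence $H$ of ${}_{\mc{P}}L^2(\mc{M})_{\mc{A}}$ generated by $v<\infty$ vectors, then
$$\delta_0(x_1,\ldots,x_m)\leq1.$$
In particular $\delta_0(x_1,\ldots,x_m)\leq2r+2v+4$, where $r=\lfloor[\mc{M}:\mc{N}]\rfloor$.
\end{teo}

\begin{proof}
There is a unitary $w\in\mc{M}$ with $L^2(\mc{N})=wHw^*$. Thus $L^2(\mc{N})$ is a $w\mc{P}w^*$--$w\mc{A}w^*$ bimodule generated by $v$ vectors. It contains $1$, so both of these algebras lie in $L^2(\mc{N})\cap\mc{M}=\mc{N}$. After conjugating $\mc{P},\mc{A},\mc{R}_1,\mc{R}_2$ by $w$, we may therefore assume that $H=L^2(\mc{N})$.

By Lemma \ref{l3}, it suffices to show that $\mc{R}_1$ controls $\mc{M}$. Suppose that $\mc{R}_1\subset\mc{S}$. By Lemma \ref{l4} i), $\mc{S}$ contains $\mc{R}_1'\cap\mc{P}$, hence $\mc{R}_2$, and hence also $\mc{R}_2'\cap\mc{P}$. So $\mc{P}\subset\mc{S}$. Lemma \ref{l5} now gives $\mc{N}\subset\mc{S}$, and Lemma \ref{l4} ii) gives $\mc{S}=\mc{M}$.
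\end{proof}

Stefan also assumes that the two relative commutants are diffuse. This is automatic, since they contain $\mc{R}_2$ and $\mc{R}_1$ respectively.

We finish with the interpolated free group factors of \cite{D1} and \cite{R}. The next result is Theorem 4.2 of \cite{S}, without the restrictions made there on $t$ and on $\mc{R}_i\cap\mc{A}$. Recall that a subalgebra of $\mc{N}$ is regular if its normalizing unitaries generate $\mc{N}$.

\begin{teo}\label{t2}
Let $\mc{N}$ have finite index in $\mc{M}=\mc{L}(\mb{F}_t)$, where $1<t\leq\infty$.

i) No non-prime subfactor of $\mc{N}$ is regular.

ii) No diffuse hyperfinite subalgebra of $\mc{N}$ is regular.

iii) For $\mc{P},\mc{A}\subset\mc{N}$ as in Theorem \ref{t1}, the correspondence ${}_{\mc{P}}L^2(\mc{N})_{\mc{A}}$ is not $\mc{M}$-weakly contained in a finitely generated subcorrespondence of $L^2(\mc{M})$. In particular, it is not itself finitely generated.
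\end{teo}

\begin{proof}
No hyperfinite subalgebra controls $\mc{M}$. For $t<\infty$ this follows from Lemma \ref{l3}, because $\mc{M}$ has a finite generating tuple with $\delta_0=t$ (\cite{D1}, \cite{V2}, \cite{V3}). For $t=\infty$, write $\mc{M}=\{s_1,s_2\}''*\mc{L}(\mb{F}_\infty)$ with $s_1,s_2$ free semicircular, so that $\delta_0(s_1,s_2)=2$. Every separable subalgebra of a matrix ultraproduct is free from some Haar unitary of the ultraproduct, by asymptotic freeness (\cite{V4}). Using this repeatedly, we can extend every embedding of $\{s_1,s_2\}''$ to $\mc{M}$, and Lemma \ref{l3} applies again.

It remains to find a controlling hyperfinite subalgebra whenever one of the assertions fails. For iii) this was done in the proof of Theorem \ref{t1}. For ii), the regular subalgebra itself controls $\mc{M}$, by the two parts of Lemma \ref{l4}. For i), let $\mc{Q}_1\otimes\mc{Q}_2$ be regular in $\mc{N}$, with $\mc{Q}_1,\mc{Q}_2$ of type $\mathrm{II}_1$, and take a hyperfinite subfactor $\mc{R}\subset\mc{Q}_1$. If $\mc{R}\subset\mc{S}$, then Lemma \ref{l4} puts $\mc{Q}_2$, $\mc{Q}_1$, $\mc{N}$ and $\mc{M}$ into $\mc{S}$, in that order.
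\end{proof}

\begin{coro}
A subfactor of finite index in $\mc{L}(\mb{F}_t)$, $1<t\leq\infty$, cannot be written as $\mc{Q}\rtimes\Gamma$ with $\Gamma$ a countable group and $\mc{Q}$ either a non-prime factor or a diffuse hyperfinite algebra.
\end{coro}

\begin{proof}
The algebra $\mc{Q}$ would be regular, contrary to Theorem \ref{t2}.
\end{proof}

\end{document}
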